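\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\KK}{{\mathbb K}}
\newcommand{\A}{{\mathfrak a}}
\newcommand{\B}{{\mathfrak b}}
\newcommand{\G}{{\mathfrak g}}
\newcommand{\SG}{{\mathfrak S}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\CYB}{\operatorname{CYB}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[The universal twist of an associator]
{The universal twist of an associator without secondary obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Enriquez's theorem that an associator $\Phi$ is
killed by a universal twist $J_\Phi$, which is unique up to gauge once its
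first order term is fixed. We build $J_\Phi$ degree by degree, imposing at
each step a vacuum condition on its $R$-matrix. The hexagon identity then
forces the co-Hochschild obstruction to vanish, so that neither Verma modules
nor secondary obstructions are needed. The property of the $R$-matrix on which
Enriquez's quantization functors rely is obtained along the way.
\end{abstract}

\maketitle

\subsection*{Introduction}

The central step of the Etingof--Kazhdan quantization of Lie bialgebras
\cite{EK1,EK2} is the solution of the equation
$$
(J^{2,3}J^{1,23})^{-1}J^{1,2}J^{12,3}=\Phi .
$$
Here $\Phi$ is an associator, $\G=\A\oplus\B$ is the double of a Lie
bialgebra $\A$, and $J\in U(\G)^{\otimes2}[[\hbar]]$. The main result of
Enriquez's paper \cite{E2} (Theorem 2.1 there) solves this equation for all
$\A$ at once, in a universal algebra $\wh U_2$, and classifies the solutions
up to gauge.

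Two methods of constructing $J$ are known. The first obtains it from a
monoidal functor built out of Verma modules. It is due to Etingof and Kazhdan
and was much simplified by \v Severa \cite{S}. To produce an element of
$\wh U_2$, it must be carried out inside a completed prop \cite{EK2,ATL1},
and it leaves the classification of solutions to a separate cohomological
argument. The second method, that of \cite{E2}, is an induction on the
degree, of the kind used by Donin and Shnider \cite{DS} for semisimple Lie
algebras. In degree $N$ it meets an obstruction in the universal version of
$\wedge^3(\G)$, which has no reason to vanish. One shows that this obstruction
is closed for a second differential, computes the third cohomology group of
this second complex, and goes back to correct $J$ in degree $N-1$.

In this paper, we show that the obstruction never appears if the induction
hypothesis is strengthened. Let $r\in\A\otimes\B$ be the canonical element,
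$t=r+r^{2,1}$ and $R=J^{2,1}e^{t/2}J^{-1}$. We require the {\it vacuum
condition}
$$
R\in 1+U(\G)\otimes U(\G)\B .
$$
With this condition, the hexagon identity shows that the obstruction lies in
$U(\G)^{\otimes2}\otimes U(\G)\B$. Being antisymmetric, it then lies in
$\wedge^3(\B)$. But a universal expression has as many factors in $\A$ as in
$\B$, so the obstruction is zero. The hexagon identities also show that the
defect of the vacuum condition in degree $N$ is a cocycle, and adding it to
$J$ restores the condition. This is the whole existence proof (Section
\ref{sect:ex}). Apart from the definition of the universal algebras, the only
result we quote is Cartier's classical computation of the cohomology of the
coalgebra underlying an enveloping algebra.

The vacuum condition itself is not new. It says that $R$ fixes $v\otimes1$,
where $1$ generates a Verma module of \cite{EK1}, and it is one of the
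conclusions of \cite[Theorem 3.1]{E2}, proved there by a long computation
after $J$ has been constructed. What we believe to be new is its use to
construct $J$. The technique of linearizing the pentagon and hexagon
identities is Drinfeld's \cite{D1}. Our uniqueness proof (Section
\ref{sect:un}) is a shortened form of that of \cite{E2} (see also
\cite[Section 7]{ATL2}); in particular, Lemma \ref{lem:inj} is the vanishing
of $H^2$ from \cite[Appendix B]{E2}, which we prove in full. The uniqueness
statement of \cite{E2} requires a normalization in degree $1$; we determine
all the solutions, normalized or not (see Remark \ref{rem:norm}).

\section{Universal algebras and their cocycles}

The base field $\KK$ has characteristic $0$.

\subsection{The algebras $U_n$} \label{sect:U}

An {\it admissible word} of degree $N$ on $n$ strands is a word in which each
of the letters $a_1,b_1,\ldots,a_N,b_N$ occurs once, each $a_i$ lies to the
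left of $b_i$, and each letter is assigned to one of the strands
$1,\ldots,n$. Reading the letters strand by strand, we get a tensor product of
$n$ words, which we call a {\it diagram}. Diagrams which differ by a
renumbering of the indices are identified. A diagram is {\it ordered} if on
each strand the $a$'s precede the $b$'s. If $r=\sum_i a_i\otimes b_i$ is an
$r$-matrix, a diagram stands for the sum over all its indices.

Enriquez's algebra $U_n=(U(\G)^{\otimes n})_{\rm univ}$ is the graded vector
space with basis the ordered diagrams \cite{E1}. Its product is described as
follows. Every diagram defines an element of $U_n$; diagrams are multiplied by
concatenation; and the classical Yang--Baxter equation
\begin{equation} \label{cybe}
[a_i,a_j]\otimes b_i\otimes b_j+a_i\otimes[b_i,a_j]\otimes b_j
+a_i\otimes a_j\otimes[b_i,b_j]=0
\end{equation}
holds when its three tensor factors are inserted, from left to right, at any
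three places of an admissible word, on any strands. We refer to
\cite[Section 5]{ATL2} (see also \cite{R}), where $U_n$ is realized in the
prop of $n$ Drinfeld--Yetter modules: $b_i$ is a coaction, its output is fed
to the action $a_i$, and (\ref{cybe}) is the Drinfeld--Yetter relation.

We denote by $\wh U_n$ the degree completion of $U_n$, and by $O(N)$ the
elements of degree $\geq N$. We set $r=a_1\otimes b_1\in U_2$.

If $S_1,\ldots,S_n$ are disjoint subsets of $\{1,\ldots,m\}$, the
insertion-coproduct map $X\mapsto X^{S_1,\ldots,S_n}$ replaces each letter on
the $k$th strand by the sum of its copies on the strands of $S_k$. It is an
algebra morphism $\wh U_n\to\wh U_m$. We set $t=r+r^{2,1}$. The following
well-known fact is proved in Appendix \ref{app}.

\begin{lemma} \label{lem:inv}
If $X\in\wh U_n$, then $t^{1,2}$ commutes with $X^{12,3,\ldots,n+1}$.
\end{lemma}

\subsection{Normal ordering and the ideals $I_k$}

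Suppose that in an admissible word, $b_i$ is immediately followed by $a_j$.
If these letters are on different strands, exchanging them does not change the
diagram. If they are on the same strand, (\ref{cybe}) expresses the diagram as
the sum of three terms:
\begin{enumerate}
\item[(i)] $b_ia_j$ is replaced by $a_jb_i$;
\item[(ii)] $a_j$ is erased, and $a_i$ is replaced by $[a_j,a_i]$;
\item[(iii)] $b_i$ is erased, and $b_j$ is replaced by $[b_j,b_i]$.
\end{enumerate}
Each of these operations lowers the number of pairs consisting of a $b$ to the
left of an $a$. Repeating them, we expand any diagram in the basis of ordered
diagrams.

\begin{lemma} \label{lem:order}
If the $k$th strand of a diagram ends with a $b$, so does the $k$th strand of
each ordered diagram in its expansion. The same holds for the properties
``begins with an $a$'' and ``consists of two or more $b$'s''.
\end{lemma}

{\em Proof.} In (i)--(iii), $b_i$ is not last on its strand, $a_j$ is not
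first, and this strand does not consist of $b$'s. Every other letter is either
kept or replaced by a commutator of letters of the same type. \hfill\qed\medskip

Let $I_k\subset\wh U_n$ be the closed span of the ordered diagrams having a
$b$ on the $k$th strand. By Lemma \ref{lem:order}, {\it $I_k$ is a left ideal,
and it is stable under right multiplication by diagrams whose $k$th strand is
empty.} In $\wh U_2$, the ideal $I_2$ is the universal version of
$U(\G)\otimes U(\G)\B$.

\subsection{Co-Hochschild cocycles}

For $x\in U_n$, set
$$
dx=x^{2,\ldots,n+1}+\sum_{k=1}^n(-1)^kx^{1,\ldots,\{k,k+1\},\ldots,n+1}
+(-1)^{n+1}x^{1,\ldots,n},
$$
and let $\Alt(x)=\frac1{n!}\sum_{\sigma\in\SG_n}\operatorname{sgn}(\sigma)
x^{\sigma(1),\ldots,\sigma(n)}$. The same formulas make sense in
$U(L)^{\otimes n}$, for any Lie algebra $L$. Cartier's theorem (\cite{C},
\cite[\S2]{D1}) says that {\it if $x\in U(L)^{\otimes n}$ and $dx=0$, then
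$\Alt(x)\in L^{\otimes n}$ and $x-\Alt(x)$ is a coboundary.}

\begin{lemma} \label{lem:coh}
Let $x\in U_n$ be homogeneous of degree $N>0$, with $dx=0$.

1) $\Alt(x)$ is a combination of diagrams in which each strand is a nonempty
word in the $a$'s alone or in the $b$'s alone.

2) If $\Alt(x)\in I_n$, then $x$ is a coboundary.
\end{lemma}

{\em Proof.} Let $L$ be the direct product of the free Lie algebras on
$a_1,\ldots,a_N$ and on $b_1,\ldots,b_N$. The degree $N$ part of $U_n$ is the
space of $\SG_N$-coinvariants of the multilinear part of $U(L)^{\otimes n}$.
So it is a direct summand of $U(L)^{\otimes n}$, compatibly with $d$ and
$\Alt$. Cartier's theorem gives 1), and shows that $x-\Alt(x)$ is a coboundary.

If $\Alt(x)\in I_n$, then by antisymmetry $\Alt(x)\in I_k$ for every $k$. By
1), the diagrams occurring in $\Alt(x)$ then contain no $a$ at all. This is
impossible in positive degree, so $\Alt(x)=0$. \hfill\qed\medskip

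\section{The twist attached to an associator}

\subsection{Associators and twists}

By an {\it associator} we mean an element $\Phi=1+O(2)$ of the closed
subalgebra of $\wh U_3$ generated by the $t^{i,j}$, such that
$\Phi^{3,2,1}=\Phi^{-1}$ and
\begin{align*}
\Phi^{1,2,34}\Phi^{12,3,4}&=\Phi^{2,3,4}\Phi^{1,23,4}\Phi^{1,2,3},\\
e^{t^{12,3}/2}&=\Phi^{3,1,2}e^{t^{1,3}/2}(\Phi^{1,3,2})^{-1}e^{t^{2,3}/2}
\Phi^{1,2,3},\\
e^{t^{1,23}/2}&=(\Phi^{2,3,1})^{-1}e^{t^{1,3}/2}\Phi^{2,1,3}e^{t^{1,2}/2}
(\Phi^{1,2,3})^{-1}
\end{align*}
(see \cite{D2}). We do not assume that $\Phi$ is group-like. All the
associators of \cite{E2} are included: given $\Phi^{3,2,1}=\Phi^{-1}$, the
single hexagon identity used there is equivalent to each of the two above,
because $t^{1,2}+t^{1,3}+t^{2,3}$ commutes with the $t^{i,j}$. By Lemma
\ref{lem:inv}, $\Phi^{1,2,3}$ commutes with every $X^{123,4,\ldots}$.

Fix an associator $\Phi$. For $J\in\wh U_2^\times$ and $u\in\wh U_1^\times$, set
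\begin{align*}
\wt d(J)&=(J^{2,3}J^{1,23})^{-1}J^{1,2}J^{12,3},&
u*J&=u^1u^2J(u^{12})^{-1},\\
\Phi_J&=J^{2,3}J^{1,23}\,\Phi\,(J^{1,2}J^{12,3})^{-1},&
R_J&=J^{2,1}e^{t/2}J^{-1}.
\end{align*}
We call $J$ a {\it solution} if $\wt d(J)=\Phi$, that is, if $\Phi_J=1$. We have
$$
\wt d(u*J)=u^{123}\wt d(J)(u^{123})^{-1},\qquad
\wt d(J^{2,1})=(\wt d(J)^{3,2,1})^{-1}.
$$
So the gauge action $*$ and the flip $J\mapsto J^{2,1}$, which commute with
each other, both preserve the set of solutions. Moreover,
\begin{equation} \label{Rgauge}
R_{u*J}=u^1u^2R_J(u^1u^2)^{-1},\qquad R_{J^{2,1}}=(R_J)^{2,1}.
\end{equation}
In particular, the degree $1$ term of $R_J$ is gauge invariant.

If $J=1+O(1)$ and $J'=J+j+O(N+1)$, where $j$ has degree $N\geq1$, then
\begin{equation} \label{var}
\Phi_{J'}=\Phi_J+dj+O(N+1),\qquad R_{J'}=R_J+j^{2,1}-j+O(N+1).
\end{equation}

\subsection{The main result}

\begin{thm} \label{thm:main}
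1) There is a map $\Phi\mapsto J_\Phi$ from associators to $\wh U_2^\times$,
such that
$$
\wt d(J_\Phi)=\Phi,\qquad J_\Phi=1-r/2+O(2),\qquad R_{J_\Phi}\in1+I_2 .
$$

2) The set $\{J\in\wh U_2^\times\mid\wt d(J)=\Phi\}$ is the disjoint union of
the gauge orbits of $J_\Phi$ and of $J_\Phi^{2,1}$. The first orbit consists
of the solutions such that $R_J=1+r+O(2)$. In particular, every solution of
the form $1-r/2+O(2)$ is equal to $u*J_\Phi$ for some $u\in\wh U_1^\times$.
\end{thm}

\begin{remark} \label{rem:norm}
In the 2002 preprint version of \cite{E2}, Theorem 2.1 says that the solutions
form a single orbit. This must be read with the normalization
$J=1-r/2+O(2)$, which is used in the proof given there. Indeed,
$J_\Phi^{2,1}$ is also a solution, and its $R$-matrix begins with $1+r^{2,1}$
instead of $1+r$.
\end{remark}

\subsection{The twisted pentagon and hexagons}

We recall Drinfeld's twisting formulas \cite{D1}.

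\begin{lemma} \label{lem:twist}
Let $J\in\wh U_2^\times$, $\Psi=\Phi_J$ and $R=R_J$. Then
\begin{align}
\Ad(J^{3,4})(\Psi^{1,2,34})\,\Ad(J^{1,2})(\Psi^{12,3,4})
&=\Psi^{2,3,4}\Ad(J^{2,3})(\Psi^{1,23,4})\,\Psi^{1,2,3}, \label{P}\\
\Ad(J^{1,2})(R^{12,3})
&=\Psi^{3,1,2}R^{1,3}(\Psi^{1,3,2})^{-1}R^{2,3}\Psi^{1,2,3}, \label{H1}\\
\Ad(J^{2,3})(R^{1,23})
&=(\Psi^{2,3,1})^{-1}R^{1,3}\Psi^{2,1,3}R^{1,2}(\Psi^{1,2,3})^{-1}. \label{H2}
\end{align}
If $J$ is a solution, then
\begin{equation} \label{qybe}
R^{1,2}R^{1,3}R^{2,3}=R^{2,3}R^{1,3}R^{1,2}.
\end{equation}
\end{lemma}

{\em Proof.} To a bracketed ordering $p$ of the strands, attach the product
$J_p$ of one copy of $J$ for each bracket, with inner brackets on the left.
For example, $J_{1(32)}=J^{3,2}J^{1,23}$ and
$J_{((12)3)4}=J^{1,2}J^{12,3}J^{123,4}$. Each factor in
(\ref{P})--(\ref{H2}) belongs to an edge $p\to q$ of the pentagon or hexagon.
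By Lemma \ref{lem:inv}, it equals $J_qFJ_p^{-1}$, where $F$ is the
corresponding factor of the untwisted identity; for example,
$R^{2,3}=J_{1(32)}e^{t^{2,3}/2}J_{1(23)}^{-1}$. The products telescope, and
(\ref{P})--(\ref{H2}) follow.

If $\Psi=1$, then (\ref{H1}) gives $R^{1,3}R^{2,3}=\Ad(J^{1,2})(R^{12,3})$,
hence also $R^{2,3}R^{1,3}=\Ad(J^{2,1})(R^{12,3})$. Since $t^{1,2}$ commutes
with $R^{12,3}$, conjugation by $R^{1,2}$ takes the first of these elements to
the second. \hfill\qed\medskip

\subsection{Proof of Theorem \ref{thm:main}, 1)} \label{sect:ex}

For $J=1+O(1)$, consider the statement
$$
(S_N)\qquad\qquad \Phi_J=1+O(N)\quad\text{and}\quad R_J\in1+I_2+O(N).
$$
The element $J=1-r/2$ satisfies $(S_2)$, since $dr=0$ and $R_J=1+r+O(2)$.

\begin{prop} \label{prop:step}
If $J$ satisfies $(S_N)$, then $J+j$ satisfies $(S_{N+1})$ for some $j\in U_2$
of degree $N$.
\end{prop}

{\em Proof.} Set $R=R_J$, and write
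$$
\Phi_J=1+\omega+O(N+1),\qquad R\in1+\rho+I_2+O(N+1),
$$
where $\omega$ and $\rho$ have degree $N$, and $\rho$ is a combination of
ordered diagrams with no $b$ on the second strand. We remove first $\omega$,
then $\rho$.

\smallskip
{\it Removing $\omega$.} The degree $N$ part of (\ref{P}) says that
$d\omega=0$. Let us reduce (\ref{H1}) modulo $I_3+O(N+1)$. As $I_3$ is stable
under conjugation by $J^{1,2}$, the left side is congruent to
$1+\rho^{12,3}$. As $I_3$ is a left ideal,
$R^{1,3}R^{2,3}\equiv R^{1,3}(1+\rho^{2,3})\equiv1+\rho^{1,3}+\rho^{2,3}$.
Therefore
\begin{equation} \label{key}
\rho^{12,3}-\rho^{1,3}-\rho^{2,3}\equiv
\omega^{3,1,2}-\omega^{1,3,2}+\omega^{1,2,3}\pmod{I_3}.
\end{equation}
Subtract from (\ref{key}) the congruence obtained by exchanging the strands
$1$ and $2$. The left sides cancel, and we get $6\Alt(\omega)\in I_3$. By Lemma
\ref{lem:coh}, $\omega=dj$ for some $j$ of degree $N$. By (\ref{var}), after
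replacing $J$ by $J-j$ (which may change $\rho$), we may assume that
$\omega=0$.

\smallskip
{\it Removing $\rho$.} The left side of (\ref{key}) has no $b$ on the third
strand, so we now have
\begin{equation} \label{prim1}
\rho^{12,3}=\rho^{1,3}+\rho^{2,3}.
\end{equation}
Next, (\ref{H2}) reads $J^{2,3}R^{1,23}=R^{1,3}R^{1,2}J^{2,3}+O(N+1)$. We
reduce it modulo the left ideal $I_2+I_3+O(N+1)$. Every diagram of positive
degree contains a $b$, so $J^{2,3}\equiv1$. Hence the left side is congruent
to $J^{2,3}(1+\rho^{1,23})\equiv1+\rho^{1,23}$, and the right side to
$R^{1,3}(1+\rho^{1,2})\equiv1+\rho^{1,3}+\rho^{1,2}$. These expressions have no
$b$ on the last two strands, so
\begin{equation} \label{prim2}
\rho^{1,23}=\rho^{1,2}+\rho^{1,3}.
\end{equation}
By (\ref{prim1}) and (\ref{prim2}), $d\rho=0$. All the $b$'s of $\rho$ lie on
its first strand, so $\rho^{2,1}\in I_2$. Now (\ref{var}) gives
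$$
\Phi_{J+\rho}=1+O(N+1),\qquad
R_{J+\rho}\in1+\rho+(\rho^{2,1}-\rho)+I_2+O(N+1).
$$
So $J+\rho$ satisfies $(S_{N+1})$. \hfill\qed\medskip

We define $J_\Phi$ as the limit of the successive corrections of $1-r/2$. If a
linear section of $d:U_2\to d(U_2)$, preserving the degree, is fixed once and
for all, no further choice is involved. This proves 1). \hfill\qed

\subsection{Proof of Theorem \ref{thm:main}, 2)} \label{sect:un}

For $x,y\in U_2$, set
\begin{align*}
\CYB(x)&=[x^{1,2},x^{1,3}]+[x^{1,2},x^{2,3}]+[x^{1,3},x^{2,3}],\\
[\![x,y]\!]&=\CYB(x+y)-\CYB(x)-\CYB(y).
\end{align*}
By (\ref{cybe}), $\CYB(r)=0$, and so $\CYB(r^{2,1})=-\CYB(r)^{3,2,1}=0$.

\begin{lemma} \label{lem:inj}
Let $j\in U_2$ be a cocycle of degree $N\geq1$, and let $\lambda=j^{2,1}-j$.
If $[\![r,\lambda]\!]=0$, then $\lambda=0$.
\end{lemma}

{\em Proof.} By Lemma \ref{lem:coh}, 1), we have $\lambda=\nu-\nu^{2,1}$, where
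$$
\nu=\sum_{\sigma\in\SG_N}c_\sigma\,b_1\cdots b_N\otimes
a_{\sigma(1)}\cdots a_{\sigma(N)} .
$$
Let $\pi$ be the projection of $U_3$ onto the span of the ordered diagrams of
the form (word in the $b$'s)$\,\otimes\,$(one $b$)$\,\otimes\,$(word in the
$a$'s), along the other ordered diagrams. By Lemma \ref{lem:order}, $\pi$
kills every diagram whose first or second strand begins with an $a$, or whose
third strand ends with a $b$. Of the six commutators in $[\![r,\lambda]\!]$,
this disposes of all but $[r^{1,2},\lambda^{1,3}]$. In that one, it leaves
only $-\nu^{1,3}r^{1,2}$. So $\pi$ kills
$$
\nu^{1,3}r^{1,2}=\sum_\sigma c_\sigma\,b_1\cdots b_Na_0\otimes b_0\otimes
a_{\sigma(1)}\cdots a_{\sigma(N)} .
$$
Move $a_0$ to the left, past $b_N,\ldots,b_1$. The terms of type (iii) have two
$b$'s on the second strand, and the last term of type (i) begins with $a_0$;
all of them are killed by $\pi$. The terms of type (ii) replace each $a_i$ in
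turn by $[a_0,a_i]$. Therefore
$$
\sum_\sigma c_\sigma\,b_1\cdots b_N\otimes b_0\otimes
[a_0,a_{\sigma(1)}\cdots a_{\sigma(N)}]=0 .
$$
The $2\cdot N!$ ordered diagrams in this sum are distinct, so all the
$c_\sigma$ vanish. \hfill\qed\medskip

Let $J'$ be a solution. Scalars act as gauge transformations, so we may assume
that $J'=1+O(1)$.

Comparing $J'$ with $J_\Phi$ by (\ref{var}), we see that the degree $1$ term
of $R_{J'}$ is $r+j^{2,1}-j$, where $j$ is a cocycle. By Lemma \ref{lem:coh},
1), this term equals $r+c(r^{2,1}-r)$ for some $c\in\KK$. The degree $2$ part
of (\ref{qybe}) says that it is a zero of $\CYB$. Now $\CYB(r+c(r^{2,1}-r))$
is quadratic in $c$ and vanishes for $c=0,1$, so it equals
$c(1-c)[\![r,r^{2,1}-r]\!]$. By Lemma \ref{lem:inj}, $c=0$ or $c=1$. In view of
(\ref{Rgauge}), the flip exchanges these two cases, and they cannot occur in
the same gauge orbit. It remains to show that if $c=0$, then $J'$ lies in the
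orbit of $J_\Phi$.

Suppose that $J'=J+j+O(N+1)$, where $J=1+O(1)$ lies in the orbit of $J_\Phi$
and $j$ has degree $N\geq1$. By (\ref{var}), $dj=0$ and
$R_{J'}=R_J+\lambda+O(N+1)$, where $\lambda=j^{2,1}-j$. If $N=1$, then
$\lambda=0$, since both $R$-matrices are $1+r+O(2)$. If $N\geq2$, subtract the
equations (\ref{qybe}) for $R_J$ and $R_{J'}$. In degree $N+1$, the components
of degree $N+1$ of the $R$-matrices cancel, and what remains is
$[\![r,\lambda]\!]=0$. So again $\lambda=0$, by Lemma \ref{lem:inj}.

Thus $\Alt(j)=0$, and Lemma \ref{lem:coh} gives $j=du_N$, with $u_N\in U_1$ of
degree $N$. Then $J'=(1+u_N)*J+O(N+1)$. Starting from $J=J_\Phi$ and
iterating, we obtain $J'=u*J_\Phi$, where $u=\cdots(1+u_2)(1+u_1)$. This
completes the proof of Theorem \ref{thm:main}. \hfill\qed

\section{The $R$-matrix of a solution}

\begin{cor} \label{cor}
If $J$ is a solution and $R_J=1+r+O(2)$, then $R_J\in1+I_2$.
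\end{cor}

{\em Proof.} We have $J=u*J_\Phi$, and rescaling $J$, we may assume that
$u=1+O(1)$. Then $(u^2)^{-1}\in1+I_2$. Since $I_2$ is a left ideal and is
stable under right multiplication by $(u^1)^{-1}$, the claim follows from
(\ref{Rgauge}) and Theorem \ref{thm:main}, 1). \hfill\qed\medskip

\begin{remark}
Let $\G=\A\oplus\B$ be the double of a finite-dimensional Lie bialgebra, and
specialize $r$ to $\hbar$ times its canonical element. Then $J_\Phi$ makes
$U(\G)[[\hbar]]$ a quasitriangular Hopf algebra, whose $R$-matrix lies in
$1+\hbar(U(\G)\otimes U(\G)\B)[[\hbar]]$. This is the hypothesis of the
flatness criterion \cite[Theorem 3.2]{E2}, from which Enriquez derives his
quantization functors. That derivation therefore no longer needs
\cite[Theorem 3.1]{E2}. The latter concerns arbitrary universal solutions of
(\ref{qybe}), and we do not reprove it in that generality.
\end{remark}

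\appendix

\section{A commutation statement (proof of Lemma \ref{lem:inv})} \label{app}

Let $X$ be a diagram, given by an admissible word. Then $X^{12,3,\ldots,n+1}$
is obtained by replacing each letter $x$ of the first strand by the sum
$x^1+x^2$ of its copies on the strands $1$ and $2$. Insert
$t^{1,2}=a_0^1b_0^2+a_0^2b_0^1$ at the left end of the word, and move it to
the right end, one letter at a time. It commutes with the letters on the other
strands.

When it passes $a_i^1+a_i^2$, the error term is
$$
[t^{1,2},r^{1,3}+r^{2,3}]=\CYB(r)^{1,2,3}+\CYB(r)^{2,1,3},
$$
where the index $3$ stands for the place of $b_i$, further to the right. When
it passes $b_i^1+b_i^2$, the error term is
$$
[t^{1,2},r^{3,1}+r^{3,2}]=-\CYB(r)^{3,1,2}-\CYB(r)^{3,2,1},
$$
where the index $3$ stands for the place of $a_i$, further to the left. The
places $1$ and $2$ are adjacent and on different strands, so they may be
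listed in either order. Each of the four terms is therefore an instance of
(\ref{cybe}), and vanishes. \hfill\qed

\end{document}
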